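\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{formalmain}{Theorem~\ref{th:main}}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Simpler two-dimensional pattern matching with $k$ mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-dimensional pattern matching with $k$ mismatches, an $m\times m$ pattern
is placed at every position of an $n\times n$ text, and the Hamming distance must
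be reported whenever it does not exceed $k$. Ellert, Gawrychowski, Górkiewicz, and
Starikovskaya [2024] solved this problem in $\tO((m^2+mk^{5/4})n^2/m^2)$ time
through a detailed geometric study of the lattice spanned by two approximate periods.

We give a short proof of their theorem in which the only black box is the fast
Fourier transform. Adapting a one-dimensional argument of Uznański [2026], we
erase a few characters so that all the relevant approximate periods become exact
at once. The two-dimensional geometry then reduces to cutting the pattern into
rectangles and one double counting argument. The resulting deterministic algorithm
is also faster: it takes $\tO((m^2+mk)n^2/m^2)$ time, which is $\tO(n^2)$ for all
$k=\O(m)$.
\end{abstract}

\section{Introduction}

Pattern matching with $k$ mismatches asks where a pattern agrees with a text in
all but at most $k$ characters. For a one-dimensional pattern of length $m$ and
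text of length $n$, the two classical solutions are kangaroo jumping, in $\O(nk)$
time~\cite{LV86,GG86}, and Abrahamson's combination of the fast Fourier transform
with direct counting, in $\tO(n\sqrt m)$ time~\cite{Abr87}.\footnote{The notation
$\tO$ suppresses powers of $\log n$.} Clifford et al.~\cite{CFPSS16} reached
$\tO(n+k^2n/m)$ by exploiting the fact that overlapping occurrences force the
pattern to be approximately periodic, and Gawrychowski and Uznański~\cite{GU18}
sharpened this to $\tO(n+kn/\sqrt m)$. For large $k$, a further polynomial
improvement was found very recently~\cite{FJPU26}.

\paragraph{2D pattern matching with \boldmath$k$\unboldmath{} mismatches.}
For an $m\times m$ pattern and an $n\times n$ text, the $\O(kn^2)$ bound of Amir
and Landau~\cite{AL91} stood for three decades, until Ellert, Gawrychowski,
Górkiewicz, and Starikovskaya~\cite{EGGS24} obtained
$\tO((m^2+mk^{5/4})n^2/m^2)$. We know of no later simplification or improvement
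of their result.

\paragraph{Periodicities in 2D strings.}
Most of the work in~\cite{EGGS24} goes into describing an approximately periodic
2D string explicitly. Two short approximate periods at a wide angle are selected
with Dilworth's theorem. The pattern and the text are cut into monochromatic
fragments of the lattice that they span, and these fragments are intersected using
range trees. The periphery of the text needs a second algorithm, and inputs with
few occurrences need a third, based on kangaroo jumps.

\paragraph{Our result.}
We show that no explicit description is necessary. Our algorithm selects no
particular periods, uses no lattices, suffix trees, or range trees, and treats all
inputs and all parts of the text in the same way. It runs in
$\tO((m^2+mk)n^2/m^2)$ time. This implies the theorem of~\cite{EGGS24} for every
$k$, extends the quasi-linear range from $k=\O(m^{4/5})$ to $k=\O(m)$, and equals
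the bound of~\cite{GU18} for one-dimensional strings with as many characters.

\paragraph{Overview of the techniques.}
Like~\cite{CFPSS16,GU18,EGGS24}, we first discard the shifts with far more than
$k$ mismatches. The differences of the remaining \emph{candidates} are approximate
periods. In one dimension, Uznański~\cite[Section~2]{Uzn26} showed how to exploit
all of them together. He builds a set of offsets that is almost invariant under
each of them, marks the few characters that disagree with many of the characters
at these offsets, and handles every aligned pair with an unmarked end by
convolutions. Theorem~\ref{th:marking} and Lemma~\ref{lm:periodic} adapt his
argument, and we prove both in full.

The argument needs room around a position for the offsets. In one dimension they
can all be directed towards the middle of the string. In two dimensions this
fails: from the corner $(0,0)$, both $(1,-1)$ and $(-1,1)$ lead outside. Moreover,
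the union of the candidate occurrences has a staircase-shaped boundary and cannot
always be covered by a few of them, so the text may receive far more than $k$ marks.

Our contribution is to resolve both issues with a single partition. We cut the
pattern into $\tO(1)$ rectangles that shrink towards its border, as in a Whitney
decomposition of each axis. For each rectangle, we group the shifts into boxes of
the same dimensions. Differences within a box are short, so there is enough room
for the offsets. The cost of a box grows only with the square root of the number
of text marks that it sees, and double counting shows that these square roots have
a small sum. Splitting into quarters to make the staircase monotone, and matching
thin parts of the pattern against thin parts of the text, are ideas that we take
from~\cite{EGGS24}.

\begin{theorem}[Informal version]\label{th:main}
The $k$-mismatch problem for an $m\times m$ pattern and an $n\times n$ text can be
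solved deterministically in $\tO((m^2+mk)n^2/m^2)$ time.
\end{theorem}

\noindent All running times refer to the word RAM with $\Omega(\log n)$-bit words.

\section{Preliminaries}

\textbf{Geometric notations.} Let $[n]=\{0,\dots,n-1\}$. A point $u\in\Z^2$ has
coordinates $u.x$ and $u.y$, and $u\le v$ means that $u.x\le v.x$ and $u.y\le v.y$.
For $U,V\subseteq\Z^2$, let $U\pm V=\{u\pm v: u\in U, v\in V\}$ and $U+v=U+\{v\}$.
A set \emph{fits in $w\times h$} if it lies in a translate of $[w]\times[h]$.

\medskip\noindent
\textbf{String notations.} As in~\cite{EGGS24}, characters are polynomially
bounded integers, so each is written with $\lambda=\O(\log n)$ bits. A
\emph{string} $X$ assigns a character $X(u)$ to each point $u$ of an arbitrary
finite set $\dom(X)\subseteq\Z^2$. We write $|X|=|\dom(X)|$, and say that $X$ fits
in $w\times h$ if its domain does.

\begin{definition}[Hamming distance and periods]
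For strings $X,Y$ and $q\in\Z^2$, let $\Ham(X+q,Y)$ be the number of
$u\in\dom(X)$ such that $u+q\in\dom(Y)$ and $X(u)\ne Y(u+q)$. A vector $d$ is a
\emph{period} of $X$ if $\Ham(X+d,X)=0$.
\end{definition}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{The $k$-mismatch problem}\\
\textbf{Input:} A pattern $P$ with domain $[m]^2$, a text $T$ with domain $[n]^2$,
an integer $k\ge0$\\
\textbf{Output:} $\min\{k+1,\Ham(P+q,T)\}$ for every shift $q\in[n-m+1]^2$
\end{minipage}}

\begin{definition}[Bit distance]
For characters $\alpha,\beta$, let $\delta(\alpha,\beta)$ be the number of bits in
which they differ.
\end{definition}

The function $\delta$ is a metric, and $1\le\delta(\alpha,\beta)\le\lambda$ for
$\alpha\ne\beta$. It will serve as a crude substitute for Karloff's approximation
algorithm~\cite{Kar93}. In sums of bit distances, we omit the terms in which a
character is undefined.

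\subsection{Generalisations of one-dimensional algorithms.}

The following is the only result that we use without proof.

\begin{fact}[Fast Fourier transform, see~\cite{FP74}]\label{f:fft}
If $U,V\subseteq\Z^2$ each fit in $w\times h$, then the numbers $|(U+q)\cap V|$
for all $q\in\Z^2$ can be computed in $\tO(wh)$ time.
\end{fact}

Indeed, once both sets are translated into $[w]\times[h]$, only the shifts with
$|q.x|<w$ and $|q.y|<h$ matter. The answer for such a shift is the coefficient of
$z^{q.x+2w\,q.y}$ in the product of $\sum_{u\in U}z^{-u.x-2w\,u.y}$ and
$\sum_{v\in V}z^{v.x+2w\,v.y}$.

\begin{lemma}\label{lm:bits}
If strings $X,Y$ and a set $S$ each fit in $w\times h$, then in $\tO(wh)$ time we
can compute
\[
\sum_{u}\delta(X(u),Y(u+q))\ \text{ for all } q,
\qquad\text{and}\qquad
\sum_{s\in S}\delta(X(u),Y(u+s))\ \text{ for all } u\in\dom(X).
\]
\end{lemma}
\begin{proof}
For $i\in[\lambda]$ and $e\in\{0,1\}$, let $U$ consist of the positions of $X$
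whose $i$-th bit is $e$, and $V$ of the positions of $Y$ whose $i$-th bit is
$1-e$. The pair $(i,e)$ contributes $|(U+q)\cap V|$ to the first sum. To the second
it contributes $|(S+u)\cap V|$ if $u\in U$, and nothing otherwise. Apply
Fact~\ref{f:fft} to each of the $2\lambda$ pairs.
\end{proof}

The next lemma is the heavy-light method of Abrahamson~\cite{Abr87}.

\begin{lemma}\label{lm:sparse}
If strings $X,Y$ each fit in $w\times h$, then $\Ham(X+q,Y)$ can be computed for
all $q$ in total time $\tO(wh+\sqrt{wh\,|X|\,|Y|})$.
\end{lemma}
\begin{proof}
Fact~\ref{f:fft} gives $|(\dom(X)+q)\cap\dom(Y)|$, from which we must subtract the
matches. Sort the positions by character. Suppose that $\alpha$ occurs $x_\alpha$
times in $X$ and $y_\alpha$ times in $Y$. We count its matches by listing all pairs
of occurrences if $x_\alpha y_\alpha\le wh$, and by Fact~\ref{f:fft} otherwise.
This costs $\tO(\min\{x_\alpha y_\alpha,wh\})=\tO(\sqrt{wh\,x_\alpha y_\alpha})$,
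and $\sum_\alpha\sqrt{x_\alpha y_\alpha}\le\sqrt{|X|\,|Y|}$ by the Cauchy--Schwarz
inequality.
\end{proof}

\section{Technical overview}\label{sec:overview}

\begin{formalmain}[Formal version]
For all integers $1\le m\le n$ and $k\ge0$, the $k$-mismatch problem for strings
$P,T$ with $\dom(P)=[m]^2$ and $\dom(T)=[n]^2$ can be solved deterministically in
$\tO((m^2+mk)n^2/m^2)$ time, and hence in $\tO((m^2+mk^{5/4})n^2/m^2)$ time.
\end{formalmain}

We may assume that
\begin{equation}\label{eq:n}
n-m\le (m-1)/4 .
\end{equation}
Otherwise, we cover $[n-m+1]^2$ by $\O(n^2/m^2)$ possibly overlapping subsquares of
side $\lceil m/4\rceil$. The shifts in one of them involve a square of the text of
side $m+\lceil m/4\rceil-1$, which satisfies~\eqref{eq:n}. Our target is therefore
$\tO(m^2+mk)$ time, where $\tO$ still hides logarithms of the original $n$.

Using Lemma~\ref{lm:bits}, we compute in $\tO(m^2)$ time the set of
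\emph{candidates}
\[
Q=\Bigl\{q\in[n-m+1]^2:\ \sum_{u\in[m]^2}\delta(P(u),T(u+q))\le\lambda k\Bigr\}.
\]
Every other shift has more than $k$ mismatches, so it suffices to compute
$\Ham(P+q,T)$ for all $q\in Q$.

Distances are cheap to compute in two situations: when both strings are sparse
(Lemma~\ref{lm:sparse}), and when one of them is exactly periodic
(Lemma~\ref{lm:periodic}). Section~\ref{sec:periodicity} splits each of $P$ and $T$
into a marked part, which is sparse, and an unmarked part, which is periodic.
Section~\ref{sec:partition} divides the problem into rectangular subproblems and
counts the marks in them. Section~\ref{sec:algorithm} solves the subproblems with
the two lemmas.

\section{Two-dimensional periodicity}\label{sec:periodicity}

Let $L$ be the least positive integer with $(3/2)^L>(2Lm+1)^2$, and let
$K=8(L+1)\lambda k$. Then $L=\O(\log(m+1))$ and $K=\tO(k)$.

\begin{definition}[Short differences and interior]\label{def:DW}
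For integers $1\le w,h\le m$, let
\begin{align*}
D&=\{d\in Q-Q:\ |d.x|<w,\ |d.y|<h\},\\
W&=\{u\in\Z^2:\ L(w-1)\le u.x\le m-1-L(w-1),\\
 &\hspace{5.4em} L(h-1)\le u.y\le m-1-L(h-1)\}.
\end{align*}
\end{definition}

Thus, adding at most $L$ vectors of $D$ to a point of $W$ always gives a point of
$[m]^2$.

\begin{theorem}\label{th:marking}
Given $w$ and $h$, in $\tO(m^2)$ time we can mark positions of $P$ and of $T$ so
that:
\begin{enumerate}[(a)]
\item every $d\in D$ is a period of the restriction of $P$ to its unmarked
positions, and likewise for $T$;
\item $W$ contains at most $K$ marked positions of $P$, and for each $q\in Q$, the
set $W+q$ contains at most $K$ marked positions of $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Compute $D$ by Fact~\ref{f:fft} with $U=V=Q$. We grow a set $S$ by a standard
doubling argument. Start from $S=\{(0,0)\}$ and, while some $d\in D$ satisfies
$|(S+d)\cap S|\le|S|/2$, replace $S$ by $S\cup(S+d)$. After $t$ steps, each element
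of $S$ is a sum of at most $t$ vectors of $D$, and $(3/2)^t\le|S|\le(2tm+1)^2$.
Hence there are fewer than $L$ steps, each taking $\tO(m^2)$ time by
Fact~\ref{f:fft}. At the end,
\begin{equation}\label{eq:overlap}
|(S+d)\cap S|>|S|/2\qquad\text{for all } d\in D.
\end{equation}
For $X\in\{P,T\}$, we mark $v\in\dom(X)$ if
\[
S+v\not\subseteq\dom(X)\qquad\text{or}\qquad
\sum_{s\in S}\delta(X(v),X(v+s))>|S|/4 .
\]
Fact~\ref{f:fft} and Lemma~\ref{lm:bits} evaluate these conditions for all $v$ in
$\tO(m^2)$ time.

\smallskip\noindent\emph{Property (a).}
Let $v$ and $v+d$ be unmarked positions of $X$, where $d\in D$. The sets $S+v$ and
$S+v+d$ lie in $\dom(X)$, and by~\eqref{eq:overlap} they share more than $|S|/2$
points. At most $|S|/4$ of these hold a character other than $X(v)$, and at most
$|S|/4$ hold a character other than $X(v+d)$. Some shared point therefore agrees
with both, and $X(v)=X(v+d)$.

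\smallskip\noindent\emph{Property (b).}
Let $d=q-q'$ with $q,q'\in Q$. If $u,u+d\in[m]^2$, then $P(u)$ at shift $q$ and
$P(u+d)$ at shift $q'$ face the same text position. By the triangle inequality and
the definition of $Q$,
\[
\sum_u\delta(P(u),P(u+d))\le2\lambda k .
\]
Each $s\in S$ is a sum of at most $L$ vectors of $D$, and adding them one by one
keeps $W$ inside $[m]^2$. Applying the last bound once per vector gives
\[
\sum_{u\in W}\delta(P(u),P(u+s))\le2L\lambda k\le K/4 .
\]
For $q\in Q$, we pass from $T(u+q)$ through $P(u)$ and $P(u+s)$ to $T(u+q+s)$, and
get
\[
\sum_{u\in W}\delta(T(u+q),T(u+q+s))\le\lambda k+2L\lambda k+\lambda k=K/4 .
\]
Summed over $s\in S$, each of the last two left-hand sides is at most $K|S|/4$.
Since $W+S\subseteq[m]^2$, the positions in question can be marked only by the
second condition. Each marked one thus contributes more than $|S|/4$ to the total,
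so there are at most $K$ of them.
\end{proof}

\section{Partitioning of the pattern and the text}\label{sec:partition}

\subsection{Pattern partitioning.}\label{sec:pattern}

Halve $[m]$ along both axes to split the pattern into four quarters, whose
mismatches we count separately. Reflecting both strings horizontally preserves all
distances, with $q.x$ replaced by $n-m-q.x$, and the same is true vertically. It is
thus enough to treat a quarter of the form $[m_1]\times[m_2]$ with
$m_1,m_2\le\lceil m/2\rceil$.

Cut each of $[m_1]$ and $[m_2]$ into intervals from left to right, giving the
interval that starts at $x$ length $\lfloor x/(2L)\rfloor+1$ and shortening the last
one if necessary. The second interval starts at $1$, and from then on each start
exceeds the previous one by a factor of at least $1+1/(2L)$. Hence there are
$\O(L\log(m+1))$ intervals. Their products partition the quarter into $\tO(1)$
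rectangles, called \emph{pieces}. If a piece has width $w$ and height $h$, then
each of its points $u$ satisfies
\begin{equation}\label{eq:piece}
2L(w-1)\le u.x\le(m-1)/2,\qquad 2L(h-1)\le u.y\le(m-1)/2 .
\end{equation}

\subsection{Text partitioning.}\label{sec:text}

Fix a piece $R$ of width $w$ and height $h$. From now on, $D$, $W$, and the marks
are those of Definition~\ref{def:DW} and Theorem~\ref{th:marking} for these $w$ and
$h$. Let $a=\lceil m/w\rceil$ and $b=\lceil m/h\rceil$, so that $abwh\le4m^2$.

\begin{definition}[Boxes and windows]
For a cell $c\in[a]\times[b]$, its \emph{box} is
\[
B_c=\{q\in[n-m+1]^2:\ (\lfloor q.x/w\rfloor,\lfloor q.y/h\rfloor)=c\}
\]
and its \emph{window} is $R+B_c$. Let $k_c$ be the number of marked positions of
$T$ in this window, and let $C$ be the set of cells whose box contains a candidate.
\end{definition}

The boxes partition the shifts, and each window fits in $2w\times2h$. A text
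position $v$ lies in at most four windows, because the vectors $q$ with $v\in R+q$
form a $w\times h$ rectangle, which meets at most four boxes.

\begin{claim}\label{cl:cover}
We have $R\subseteq W$. Moreover, if $c\le c'$ and $q\in B_c$, then
$R+B_{c'}\subseteq W+q$.
\end{claim}
\begin{proof}
Take $u\in R$ and $q'\in B_{c'}$, and let $v=u+q'-q$. From $c\le c'$
and~\eqref{eq:n} we get $-(w-1)\le q'.x-q.x\le(m-1)/4$. Combining this
with~\eqref{eq:piece}, which also implies $L(w-1)\le(m-1)/4$, gives
\[
L(w-1)\le(2L-1)(w-1)\le v.x\le\tfrac34(m-1)\le m-1-L(w-1).
\]
The same holds for $v.y$ with $h$ in place of $w$, so $v\in W$. The case
$q=q'=(0,0)$ shows that $R\subseteq W$.
\end{proof}

Bounding each $k_c$ by $K$ would only give $\sum_{c\in C}\sqrt{k_c}\le ab\sqrt K$.
The next lemma saves a factor of roughly $\sqrt{ab}$.

\begin{lemma}\label{lm:staircase}
$\sum_{c\in C}\sqrt{k_c}=\tO(\sqrt{abK})$.
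\end{lemma}
\begin{proof}
Let $z\in C$ and choose a candidate $q\in B_z$. By Claim~\ref{cl:cover}, the windows
of all cells $c\ge z$ lie in $W+q$. This set contains at most $K$ marks, each in at
most four windows, so
\begin{equation}\label{eq:dominance}
\sum_{c\in C,\ c\ge z}k_c\le4K .
\end{equation}
Let $M$ consist of the lowest cell of $C$ in each column that meets $C$; then
$|M|\le a$. For $c\in C$, let $r_c$ be its rank in its row, that is, the number of
$c'\in C$ with $c'.y=c.y$ and $c'.x\le c.x$. These $r_c$ cells lie in distinct
columns, and each of those columns has a cell $z\in M$ with $z\le c$. Summing
\eqref{eq:dominance} over $z\in M$ thus counts $k_c$ at least $r_c$ times, and
$\sum_{c\in C}r_ck_c\le4aK$.

Within each of the $b$ rows, the ranks are distinct integers between $1$ and $a$,
so $\sum_{c\in C}1/r_c\le b(1+\ln a)$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_{c\in C}\sqrt{k_c}\Bigr)^2
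\le\Bigl(\sum_{c\in C}r_ck_c\Bigr)\Bigl(\sum_{c\in C}\frac1{r_c}\Bigr)
\le4abK(1+\ln a).\qedhere
\]
\end{proof}

\section{Algorithm}\label{sec:algorithm}

The last ingredient deals with the unmarked characters.

\begin{lemma}\label{lm:periodic}
Let strings $X,Y$ and a set $Z\subseteq\Z^2$ each fit in $w\times h$. Suppose that
all vectors of $Z-Z$ are periods of $Y$, or that all of them are periods of $X$.
Then $\Ham(X+q,Y)$ can be computed for all $q\in Z$ in total time $\tO(wh)$.
\end{lemma}
\begin{proof}
As $\Ham(X+q,Y)=\Ham(Y+(-q),X)$, it suffices to consider the first case. For a fixed
$u\in\dom(X)$, all defined characters among $Y(u+q)$, $q\in Z$, are then equal, so
$X(u)$ differs from all of them or from none. Use Lemma~\ref{lm:bits} to find
\[
U=\Bigl\{u\in\dom(X):\ \sum_{q\in Z}\delta(X(u),Y(u+q))>0\Bigr\}.
\]
At a shift $q\in Z$, position $u$ is a mismatch exactly when $u\in U$ and
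$u+q\in\dom(Y)$. Hence $\Ham(X+q,Y)=|(U+q)\cap\dom(Y)|$, and Fact~\ref{f:fft}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Sections~\ref{sec:overview} and~\ref{sec:pattern}, it suffices to count the
mismatches of a single piece $R$ at all shifts $q\in Q$ in $\tO(m^2+mk)$ time.
Adding the counts of the $\tO(1)$ pieces of the four quarters then yields
$\Ham(P+q,T)$.

We compute the marks and the boxes of Section~\ref{sec:text} in $\tO(m^2)$ time.
For each $c\in C$, let $Z=Q\cap B_c$, let $X$ be the restriction of $P$ to $R$, and
let $Y$ be the restriction of $T$ to $R+B_c$. All three fit in $2w\times2h$. Split
$X$ into its unmarked part $X^\circ$ and its marked part $X^\bullet$, and split $Y$
in the same way. For $q\in Z$ we have $R+q\subseteq\dom(Y)$, and so
\[
\Ham(X+q,T)=\Ham(X+q,Y^\circ)+\Ham(X^\circ+q,Y^\bullet)+\Ham(X^\bullet+q,Y^\bullet).
\]
Since $Z-Z\subseteq D$, all its vectors are periods of $X^\circ$ and of $Y^\circ$ by
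Theorem~\ref{th:marking}(a). Lemma~\ref{lm:periodic} therefore gives the first two
terms for all $q\in Z$ in $\tO(wh)$ time. Since $R\subseteq W$,
Theorem~\ref{th:marking}(b) gives $|X^\bullet|\le K$, while $|Y^\bullet|=k_c$.
Lemma~\ref{lm:sparse} therefore gives the third term in $\tO(wh+\sqrt{whKk_c})$
time. By Lemma~\ref{lm:staircase}, the total over the at most $ab$ cells of $C$ is
\[
\tO\bigl(abwh+\sqrt{whK}\cdot\sqrt{abK}\bigr)=\tO(m^2+mK)=\tO(m^2+mk).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr87}
K.~Abrahamson.
Generalized string matching.
\emph{SIAM Journal on Computing}, 16(6):1039--1051, 1987.

\bibitem{AL91}
A.~Amir and G.~M. Landau.
Fast parallel and serial multidimensional approximate array matching.
\emph{Theoretical Computer Science}, 81(1):97--115, 1991.

\bibitem{CFPSS16}
R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and T.~Starikovskaya.
The $k$-mismatch problem revisited.
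In \emph{SODA}, 2016. arXiv:1508.00731.

\bibitem{EGGS24}
J.~Ellert, P.~Gawrychowski, A.~Górkiewicz, and T.~Starikovskaya.
Faster two-dimensional pattern matching with $k$ mismatches.
arXiv:2410.22109, 2024.

\bibitem{FP74}
M.~J. Fischer and M.~S. Paterson.
String-matching and other products.
In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, pages 113--125, 1974.

\bibitem{FJPU26}
N.~Fischer, C.~Jin, A.~Polak, and P.~Uznański.
Text-to-pattern Hamming distances in time $O(n^{3/2-\epsilon})$.
arXiv:2612.33667, 2026.

\bibitem{GG86}
Z.~Galil and R.~Giancarlo.
Improved string matching with $k$ mismatches.
\emph{SIGACT News}, 17(4):52--54, 1986.

\bibitem{GU18}
P.~Gawrychowski and P.~Uznański.
Towards unified approximate pattern matching for Hamming and $L_1$ distance.
In \emph{ICALP}, 2018. See also arXiv:1704.01311.

\bibitem{Kar93}
H.~Karloff.
Fast algorithms for approximately counting mismatches.
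\emph{Information Processing Letters}, 48(2):53--60, 1993.

\bibitem{LV86}
G.~M. Landau and U.~Vishkin.
Efficient string matching with $k$ mismatches.
\emph{Theoretical Computer Science}, 43:239--249, 1986.

\bibitem{Uzn26}
P.~Uznański.
Approximating text-to-pattern Hamming distances via sparse colored convolution.
arXiv:2612.08411, 2026.

\end{thebibliography}
\end{document}
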